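\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathscr P}

\begin{document}

\title[Discrete super Ricci flows: a short proof]
{A short proof of the characterization of discrete super Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar and Kopfer described super Ricci flows of finite weighted graphs, whose
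vertices may merge or split at singular times, by four equivalent properties: a
Bochner inequality, a gradient estimate, a transport estimate, and dynamic
convexity of the entropy. We give a short proof of this equivalence, including
the construction of the heat flow through the singularities. It needs neither
Hamilton--Jacobi duality nor an evolution variational inequality. It also shows
that the two growth conditions on the transition rates in the original theorem
can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to simplify the proof of the theorem on which Erbar
and Kopfer \cite{EK} base their notion of super Ricci flow for weighted graphs.
Since the theorem is a statement about the heat flow on a graph that changes its
shape, we also give a short construction of that flow. We begin with the smooth
situation that serves as the model.

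\subsection{Four descriptions of super Ricci flows}

Riemannian metrics $(g_t)$ form a super Ricci flow if
$\mathrm{Ric}_{g_t}+\frac12\partial_tg_t\ge0$. By Bochner's formula this is an
inequality for the iterated carr\'e du champ, and after integration it becomes a
gradient estimate for the heat flow. McCann and Topping \cite{MT} expressed it as
monotonicity of the Kantorovich distance along the dual heat flow. Sturm
\cite{St} expressed it as a convexity property of the entropy, and Kopfer and
Sturm \cite{KS} proved all four descriptions equivalent on a class of metric
measure spaces.

On a finite graph the Kantorovich distance is replaced by the distance $\cW$ of
Maas \cite{Ma} and Mielke \cite{Mi1}, which is Riemannian in the interior of the
simplex of probability measures. Two difficulties remain. The metric degenerates
at the boundary of the simplex, where geodesics may run, and the simplex itself
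changes when vertices collapse or are spawned.

\subsection{Main results}

Let $(\cX_t,Q_t,\pi_t)_{t\in[0,T]}$ be a singular time-dependent Markov triple
in the sense of \cite{EK}; see Definition~\ref{def:triple}. This is a family of
reversible chains on finite sets whose graph changes at finitely many times, at
which the vertices joined by exploding rates are identified.
Theorem~\ref{thm:heat} provides the heat propagator
$P_{t,s}:\R^{\cX_s}\to\R^{\cX_t}$ and its dual $\hat P_{t,s}$ for all $s\le t$.
The integrated carr\'e du champ operators $\Gamma_t,\Gamma_{2,t}$, the distance
$\cW_t$ and the entropy $\cH_t$ are recalled in Section~\ref{sec:prelim}. We
write $\cP$ for probability measures and $\cP_*$ for strictly positive ones.

\begin{theorem}\label{thm:main}
For every singular time-dependent Markov triple, the following four properties
are equivalent.
\begin{enumerate}
\item[(I)] For a.e.~$t$, all $\mu\in\cP_*(\cX_t)$ and all $\psi\in\R^{\cX_t}$,
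\[
\Gamma_{2,t}(\mu,\psi)\ge\tfrac12\partial_t\Gamma_t(\mu,\psi)\;.
\]
\item[(II)] For all $0\le s\le t\le T$, $\mu\in\cP(\cX_t)$ and
$\psi\in\R^{\cX_s}$,
\[
\Gamma_t(\mu,P_{t,s}\psi)\le\Gamma_s(\hat P_{t,s}\mu,\psi)\;.
\]
\item[(III)] For all $0\le s\le t\le T$ and $\mu,\nu\in\cP(\cX_t)$,
\[
\cW_s(\hat P_{t,s}\mu,\hat P_{t,s}\nu)\le\cW_t(\mu,\nu)\;.
\]
\item[(IV)] For a.e.~$t$ and every $\cW_t$-geodesic $(\mu^a)_{a\in[0,1]}$ in
$\cP(\cX_t)$,
\[
\partial_a^+\cH_t(\mu^{1-})-\partial_a^-\cH_t(\mu^{0+})
\ge-\tfrac12\partial_t^-\cW_{t-}^2(\mu^0,\mu^1)\;.
\]
\end{enumerate}
\end{theorem}

In (I) the time derivative is taken with $\mu$ and $\psi$ fixed, and $\mu$
ranges over $\cP_*$ because this is where $\Gamma_2$ is defined, here as in
\cite[Sec.~2.2]{EK}. The left side of (IV) is the upper left derivative of
$a\mapsto\cH_t(\mu^a)$ at $1$ minus its lower right derivative at $0$. On the
right side,
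\[
-\partial_t^-\cW_{t-}^2(\mu^0,\mu^1)
=\limsup_{h\downarrow0}\frac{\cW_{t-h}(\mu^0,\mu^1)^2-\cW_t(\mu^0,\mu^1)^2}{h}\;.
\]

Theorem~\ref{thm:main} is \cite[Thms.~1.2 and 4.1]{EK} with two hypotheses
removed. There, the largest and smallest exploding rates in each group of
vertices that collapses, respectively is spawned, at a time $e$ must satisfy
\begin{equation}\label{eq:growth}
Q_{\max}(t)\exp\Big(-2\int^tQ_{\min}(r)\dd r\Big)\to0\quad(t\uparrow e)\;,
\qquad (t-e)^2Q_{\max}(t)\to0\quad(t\downarrow e)\;.
\end{equation}

We prove the cycle
(I)$\Rightarrow$(II)$\Rightarrow$(III)$\Rightarrow$(IV)$\Rightarrow$(I). It is
simpler than the argument of \cite{EK} in three places.
\begin{itemize}
\item To carry (II) across a singular time, \cite{EK} proves continuity of
$\Gamma_r$ along the heat flow, using rates of equilibration and
\eqref{eq:growth}. We do not estimate the exploding edges at all. At a collapse
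their contribution has the favourable sign. At a spawning we start the flow
slightly later, from a function whose gradient vanishes on them.
\item To obtain (III), \cite{EK} uses the duality theorem for $\cW$ from
\cite{EMW,GLM}. We use the Legendre transform of a quadratic form.
\item The longest step in \cite{EK} is the proof of (IV). It introduces a
transport cost between two time slices, proves an action estimate for
Hamilton--Jacobi subsolutions, and derives a dynamic evolution variational
inequality. We insert one explicit curve into the definition of $\cW_{t-h}$.
\end{itemize}
Besides calculus and ordinary differential equations, we use two outside facts:
$\cW$ is a metric, and the Riemannian distance from a hypersurface is locally a
smooth solution of the eikonal equation.

\subsection{Relation to earlier work}

The setting and the statements are due to Erbar and Kopfer, and we know of no
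other proof than theirs. Our comparisons refer to the arXiv version of
\cite{EK}. Their separate result on discrete-to-continuum limits is not treated
here. Between singular times we keep their proof of (I)$\Rightarrow$(II), which
is the Bakry--\'Emery interpolation \cite{BE}. Like them, we derive (I) from
(IV) through the fact that $\Gamma_2$ is the Hessian of the entropy
\cite{EM,Mi2}. The lower bound on $\cW_{t-h}$ needed in that step comes from the
classical device of calibrating a geodesic.

Proving contraction and convexity by letting the flow act on curves goes back to
Otto and Westdickenberg \cite{OW} and Daneri and Savar\'e \cite{DS}; see
\cite{EM} for static Markov chains. Running the flow for a time that vanishes at
both ends of the curve appears in \cite{EMR}. It was used to prove convexity by
Baradat and Monsaingeon \cite{BM} and by Monsaingeon, Tamanini and Vorotnikov
\cite{MTV}. Our proof of (III)$\Rightarrow$(IV) is a time-dependent version of
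\cite[Sec.~2.2]{MTV}, with the geodesic cut into three pieces as in \cite{EK}.

Lemma~\ref{lem:equil} is a variant, with a bounded source term, of the
reversible case of a consensus theorem of Hendrickx and Tsitsiklis \cite{HT}.
Our proof uses convex functionals where theirs uses ordered partial sums. The
lifting of functions and measures to clusters of fast edges is familiar from
coarse-graining; see Mielke and Stephan \cite{MS}.

\subsection*{Organization}
Section~\ref{sec:prelim} collects what we need about $\cW$ at a fixed time. The
heat flow is constructed in Section~\ref{sec:heat}, and Theorem~\ref{thm:main}
is proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} gives a super Ricci
flow that violates both conditions in \eqref{eq:growth}.

\section{Preliminaries on the discrete transport distance}\label{sec:prelim}

\subsection{Markov triples and their geometry}

A \emph{Markov triple} $(\cX,Q,\pi)$ consists of a finite set, irreducible rates
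$Q(x,y)\ge0$ for $x\ne y$, and a measure $\pi\in\cP_*(\cX)$ for which
$w(x,y):=Q(x,y)\pi(x)$ is symmetric. Sums over pairs run over $x\ne y$. We write
$\ip{\cdot,\cdot}$ for the Euclidean product on $\R^\cX$ and put
\[
\nabla\psi(x,y)=\psi(y)-\psi(x)\;,\qquad
\Delta\psi(x)=\sum_y\nabla\psi(x,y)Q(x,y)\;.
\]
The transpose $\hat\Delta$ of $\Delta$ satisfies
$\hat\Delta(\rho\pi)=\pi\Delta\rho$. The entropy
$\cH(\mu)=\sum_x\mu(x)\log(\mu(x)/\pi(x))$ is continuous on $\cP(\cX)$.

The logarithmic mean $\Lambda(b,c)=\int_0^1b^\theta c^{1-\theta}\dd\theta$ is
continuous, symmetric, concave, non-decreasing and $1$-homogeneous on
$[0,\infty)^2$. It is smooth and positive on $(0,\infty)^2$. For
$\mu=\rho\pi\in\cP(\cX)$ let
\[
\Lambda_\mu(x,y)=\Lambda\big(\mu(x)Q(x,y),\mu(y)Q(y,x)\big)
=w(x,y)\,\Lambda\big(\rho(x),\rho(y)\big)\;.
\]
Define a symmetric positive semidefinite matrix $K(\mu)$ and its quadratic form
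by
\[
K(\mu)\psi(x)=-\sum_y\nabla\psi(x,y)\Lambda_\mu(x,y)\;,\qquad
\Gamma(\mu,\psi)=\ip{\psi,K(\mu)\psi}=\frac12\sum_{x,y}|\nabla\psi|^2\Lambda_\mu\;.
\]
For $\mu\in\cP_*(\cX)$, with $D_\mu$ the derivative in the first argument, set
\begin{equation}\label{eq:Gamma2}
\Gamma_2(\mu,\psi)=\tfrac12D_\mu\Gamma(\mu,\psi)[\hat\Delta\mu]
-\ip{\Delta\psi,K(\mu)\psi}\;.
\end{equation}
Writing out the derivative gives the formula in \cite[Sec.~2.2]{EK}. From
$\Lambda(b,c)(\log b-\log c)=b-c$ we get
\begin{equation}\label{eq:gf}
K(\mu)\log(\mu/\pi)=-\hat\Delta\mu\;,\qquad\mu\in\cP_*(\cX)\;.
\end{equation}

The transport distance is given by
\[
\cW(\mu^0,\mu^1)^2=\inf\int_0^1\cA(\mu^a,V^a)\dd a\;,\qquad
\cA(\mu,V)=\frac12\sum_{x,y}\frac{V(x,y)^2}{\Lambda_\mu(x,y)}\;,
\]
with $0/0=0$ and $c/0=\infty$ for $c>0$. The infimum is over absolutely
continuous curves in $\cP(\cX)$ from $\mu^0$ to $\mu^1$ and integrable $V$ such
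that
\begin{equation}\label{eq:ce}
\dot\mu^a(x)+\frac12\sum_y\big(V^a(x,y)-V^a(y,x)\big)=0\quad\text{for a.e. }a\;.
\end{equation}
It is a metric on $\cP(\cX)$; see \cite{Ma} and \cite[Sec.~2]{EM}. A
\emph{geodesic} is a curve with $\cW(\mu^a,\mu^b)=|a-b|\,\cW(\mu^0,\mu^1)$.

\subsection{The metric tensor up to the boundary}

For $\mu\in\cP(\cX)$ and $v\in\R^\cX$ put
\begin{equation}\label{eq:G}
G(\mu,v)=\sup_{\psi\in\R^\cX}\big\{2\ip{\psi,v}-\Gamma(\mu,\psi)\big\}\in[0,\infty]\;.
\end{equation}
Replacing $\psi$ by $\psi+\varphi$ in the supremum shows that
\begin{equation}\label{eq:square}
G(\mu,v+K(\mu)\varphi)=G(\mu,v)+2\ip{\varphi,v}+\Gamma(\mu,\varphi)\;.
\end{equation}
If $G(\mu,v)<\infty$, then $v$ is orthogonal to $\ker K(\mu)$. Hence
$v=K(\mu)\varphi$ with $\varphi=K(\mu)^+v$, where $K^+$ is the pseudo-inverse.
In this case $G(\mu,v)=\Gamma(\mu,\varphi)$, and Cauchy--Schwarz gives
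\begin{equation}\label{eq:CS}
\ip{\psi,v}^2\le\Gamma(\mu,\psi)\,G(\mu,v)\;.
\end{equation}

\begin{lemma}\label{lem:action}
$\cW(\mu^0,\mu^1)^2$ is the infimum of the action
$\int_0^1G(\mu^a,\dot\mu^a)\dd a$ over all absolutely continuous curves in
$\cP(\cX)$ from $\mu^0$ to $\mu^1$.
\end{lemma}

\begin{proof}
If \eqref{eq:ce} holds, then
$2\ip{\psi,\dot\mu}=\sum_{x,y}V\,\nabla\psi\le\cA(\mu,V)+\Gamma(\mu,\psi)$ for
all $\psi$, so $G(\mu,\dot\mu)\le\cA(\mu,V)$. Conversely, along a curve of
finite action put $V=\Lambda_\mu\nabla\varphi$ with $\varphi=K(\mu)^+\dot\mu$.
This field is measurable, solves \eqref{eq:ce}, and has
$\cA(\mu,V)=G(\mu,\dot\mu)$. It is integrable because $|V|^2\le C\cA(\mu,V)$.
\end{proof}

All our lower bounds on $\cW$ come from the following mean value inequality. If
$u$ is a function on an open part of the hyperplane $\{\sum_x\nu(x)=1\}$, we
denote its Euclidean gradient in that hyperplane by $Du(\nu)\in\R^\cX$.

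\begin{lemma}\label{lem:mv}
Let $B=\{\nu\in\cP(\cX):\cW(\mu,\nu)<R\}$ with $0<R\le\infty$. Suppose that $u$
is $C^1$ near $B$ and that $\Gamma(\nu,Du(\nu))\le M$ on $B$. Then
\[
|u(\nu)-u(\mu)|^2\le M\,\cW(\mu,\nu)^2\qquad\text{for all }\nu\in B\;.
\]
\end{lemma}

\begin{proof}
Take a curve from $\mu$ to $\nu$ with action $E<R^2$. Its initial pieces,
rescaled to $[0,1]$, have action at most $E$, so it stays in $B$. The chain rule
and \eqref{eq:CS} give $|u(\nu)-u(\mu)|^2\le ME$. Now minimize over the curve.
\end{proof}

\begin{corollary}\label{cor:speed}
There is a constant $C$ with $|\mu-\nu|\le C\,\cW(\mu,\nu)$ on $\cP(\cX)$. A
curve with $\cW(\mu^a,\mu^b)\le\ell|a-b|$ is therefore Lipschitz in $\R^\cX$,
and it satisfies $G(\mu^a,\dot\mu^a)\le\ell^2$ wherever $\dot\mu^a$ exists.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:mv} to $u=\ip{\psi,\cdot}$. Since $\Gamma(\cdot,\psi)$ is
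bounded, $R=\infty$ gives the first claim. Thus balls around $\mu^a$ shrink to
$\mu^a$ as $R\downarrow0$. Since $\Gamma(\cdot,\psi)$ is continuous, the lemma
on these balls gives $\ip{\psi,\dot\mu^a}^2\le\ell^2\,\Gamma(\mu^a,\psi)$. Hence
$2\ip{\psi,\dot\mu^a}-\Gamma(\mu^a,\psi)\le\ell^2$ for every $\psi$.
\end{proof}

\section{The heat flow through singular times}\label{sec:heat}

\subsection{Singular time-dependent Markov triples}

We restate \cite[Def.~3.1]{EK} in a notation that treats collapse and spawning
alike. Objects built from the triple at time $t$ carry the subscript $t$.

\begin{definition}\label{def:triple}
A family $(\cX_t,Q_t,\pi_t)_{t\in[0,T]}$ of Markov triples is a \emph{singular
time-dependent Markov triple} if there are times $0=t_0<\dots<t_n=T$ such that
the following holds for each interval $I=(t_i,t_{i+1})$ and each of its two ends
$e$. Limits are taken within $I$.
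\begin{enumerate}
\item The set $\cX_t=\cX$ is constant on $I$. The map $t\mapsto\pi_t$ is
Lipschitz on $I$, and its limit $\pi^e$ at $e$ is strictly positive.
\item For $x\ne y$, the rate $Q_t(x,y)$ either vanishes on $I$ or has a locally
Lipschitz logarithm. It has a limit in $[0,\infty]$ at $e$. If the limit is
infinite, we say that the edge \emph{explodes} at $e$, and we require that
$Q_t(x,y)$ is not integrable near $e$.
\item There is a surjection $p:\cX\to\cX_e$ whose fibres are the connected
components of the graph of edges exploding at $e$. With $w^e=\lim_{t\to e}w_t$,
we have for $z\ne z'$
\[
\pi_e=p_\#\pi^e\;,\qquad
w_e(z,z')=\sum_{p(x)=z,\;p(y)=z'}w^e(x,y)\;.
\]
\end{enumerate}
\end{definition}

Here $p_\#\sigma(z)=\sum_{p(x)=z}\sigma(x)$. The map $p$ describes collapse at a
right end and spawning at a left end; the end in question will be clear from the
context. Times in the open intervals are called \emph{regular}.

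A function $\psi$ on $\cX_e$ lifts to $\psi\circ p$. A signed measure
$\sigma=\rho\pi_e$ on $\cX_e$ lifts to
\[
\sigma^\uparrow:=(\rho\circ p)\,\pi^e\;.
\]
Then $p_\#\sigma^\uparrow=\sigma$, and so
$\ip{\psi\circ p,\sigma^\uparrow}=\ip{\psi,\sigma}$.

\subsection{Existence and uniqueness}

A \emph{solution of the heat equation} on $[s,T]$ is a family
$\psi_r\in\R^{\cX_r}$ with $\partial_r\psi_r=\Delta_r\psi_r$ at regular times,
and with $\psi_r\to\psi_e\circ p$ whenever $r\in[s,T]$ approaches an end $e$ of
one of the intervals. A \emph{solution of the dual equation} on $[0,t]$ is a
family $\sigma_r\in\R^{\cX_r}$ with $\partial_r\sigma_r=-\hat\Delta_r\sigma_r$
at regular times, such that $\sigma_r$ converges and
$p_\#(\lim\sigma_r)=\sigma_e$ whenever $r\in[0,t]$ approaches an end $e$. The
first assertion below is \cite[Thm.~1.1]{EK}.

\begin{theorem}\label{thm:heat}
The heat equation has a unique solution $\psi_t=P_{t,s}\psi$ with given value
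$\psi$ at time $s$. The dual equation has a unique solution
$\sigma_s=\hat P_{t,s}\sigma$ with given value $\sigma$ at time $t$.

The matrix $P_{t,s}$ is stochastic, $\hat P_{t,s}$ is its transpose, and
$P_{t,s}=P_{t,r}P_{r,s}$ for $s\le r\le t$. If $I=(e_0,e_1)$ is one of the
intervals, then $P_{t,s}$ has positive entries for $s<t$ in $I$, and for
$r\in I$,
\begin{align}
P_{t,r}\psi&\to(P_{e_1,r}\psi)\circ p\;,&
\hat P_{t,r}\sigma^\uparrow&\to\hat P_{e_1,r}\sigma&&\text{as }t\uparrow e_1\;,
\label{eq:right}\\
\hat P_{r,s}\sigma&\to(\hat P_{r,e_0}\sigma)^\uparrow\;,&
P_{r,s}(\psi\circ p)&\to P_{r,e_0}\psi&&\text{as }s\downarrow e_0\;.
\label{eq:left}
\end{align}
\end{theorem}

The non-integrability of the exploding rates enters only through the next lemma.

\begin{lemma}\label{lem:equil}
Let $u:[r,e_1)\to\R^\cX$ be bounded and locally Lipschitz, with
$\dot u_t-\Delta_tu_t$ essentially bounded. Then $u_t$ converges as
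$t\uparrow e_1$, and the limit is constant on the fibres of $p$. The same holds
at $e_0$ for $u:(e_0,r]\to\R^\cX$ with $\dot u_t+\Delta_tu_t$ in place of
$\dot u_t-\Delta_tu_t$.
\end{lemma}

\begin{proof}
By time reversal it suffices to treat $e_1$. For a smooth convex $f:\R\to\R$ let
$F(t)=\sum_xf(u_t(x))\pi_t(x)$. Symmetry of $w_t$ and boundedness of $\dot\pi_t$
give
\[
\dot F(t)=-\mathcal D_f(t)+O(1)\;,\qquad
\mathcal D_f(t)=\frac12\sum_{x,y}\nabla(f'\circ u_t)\,\nabla u_t\;w_t\ge0\;.
\]
As $F$ is bounded, $\mathcal D_f$ is integrable up to $e_1$. Therefore $F$
converges.

Taking $f(b)=\exp(\lambda b)$, we see that
$\sum_x\exp(\lambda v(x))\pi^{e_1}(x)$ is the same for all accumulation points
$v$ of $u_t$, for every $\lambda\in\R$. By linear independence of exponentials,
all these $v$ have the same finite set of values. The accumulation points of the
continuous function $u_t(x)$ form an interval inside this finite set. So
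$u_t(x)$ converges.

Taking $f(b)=b^2$, we see that $|\nabla u_t(x,y)|^2w_t(x,y)$ is integrable. On
an exploding edge $w_t(x,y)$ is not integrable, so the limit of
$\nabla u_t(x,y)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Solutions can be concatenated, so we work on one interval $[e_0,e_1]$.

\textbf{Step 1: Regular times.} For $s\le t$ in $I$, the theory of linear ODEs
gives a $C^1$ propagator with the composition rule and
\[
\partial_tP_{t,s}=\Delta_tP_{t,s}\;,\qquad\partial_sP_{t,s}=-P_{t,s}\Delta_s\;.
\]
It preserves constants, and its transpose solves the dual equation. For large
$\lambda$ the matrices $\Delta_r+\lambda$, $r\in[s,t]$, have non-negative
entries and share one connected graph. Their Picard series, which sums to
$\exp(\lambda(t-s))P_{t,s}$, thus has positive entries if $s<t$.

\textbf{Step 2: Running into an end.} Lemma~\ref{lem:equil} applies to
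$u_t=P_{t,r}\psi$. This gives the first limit in \eqref{eq:right} and defines
$P_{e_1,r}$. The lemma also applies to $\rho_s=\hat P_{r,s}\sigma/\pi_s$, which
is bounded and satisfies
$\dot\rho_s+\Delta_s\rho_s=-\rho_s\dot\pi_s/\pi_s$. This gives the first limit
in \eqref{eq:left} and defines $\hat P_{r,e_0}$. Solutions started at a regular
time therefore extend uniquely to the ends.

Define $\hat P_{e_1,r}$ and $P_{r,e_0}$ as the transposes. Pairing the two
limits just found with $\sigma^\uparrow$ and $\psi\circ p$, respectively, yields
the other two. Stochasticity and the composition rule pass to the limit. In
particular, $P_{e_1,e_0}:=P_{e_1,r}P_{r,e_0}$ does not depend on $r$.

\textbf{Step 3: Starting from an end.} If $(\psi_r)$ is a solution with value
$\psi$ at $e_0$, then for every $\sigma$,
\[
\ip{\psi_r,\sigma}=\ip{\psi_s,\hat P_{r,s}\sigma}
\to\ip{\psi,\hat P_{r,e_0}\sigma}\qquad(s\downarrow e_0)\;.
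\]
If $(\sigma_r)$ is a dual solution with value $\sigma$ at $e_1$, then for every
$\psi$,
\[
\ip{\psi,\sigma_r}=\ip{P_{t,r}\psi,\sigma_t}
\to\ip{P_{e_1,r}\psi,\sigma}\qquad(t\uparrow e_1)\;.
\]
So the only candidates are $P_{r,e_0}\psi$ and $\hat P_{e_1,r}\sigma$. By the
composition rule they solve the equations in $I$. It remains to check that they
attain their data.

If $f$ is constant on the fibres at an end, then $\Delta_\tau f$ is bounded near
that end, since no exploding edge contributes. For $f=\psi\circ p$ and $r$ near
$e_0$ we obtain
\[
P_{r,s}f-f=\int_s^rP_{r,\tau}\Delta_\tau f\dd\tau=O(r-e_0)\;.
\]
For $f=(\sigma/\pi_{e_1})\circ p$ and $r$ near $e_1$ we obtain
\[
\hat P_{t,r}(f\pi_t)-f\pi_r
=\int_r^t\hat P_{\tau,r}\big(\pi_\tau\Delta_\tau f+f\dot\pi_\tau\big)\dd\tau
=O(e_1-r)\;.
\]
Let $s\downarrow e_0$ and $t\uparrow e_1$, noting that
$f\pi_t\to\sigma^\uparrow$ in the second case. It follows that
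$P_{r,e_0}\psi\to\psi\circ p$ as $r\downarrow e_0$, and that
$\hat P_{e_1,r}\sigma\to\sigma^\uparrow$ as $r\uparrow e_1$.
\end{proof}

\section{Equivalence of the four characterizations}\label{sec:proof}

This section proves Theorem~\ref{thm:main}. We first record a comparison of
nearby times. Given a regular time $t$, choose $h_0>0$ such that $[t-h_0,t]$
consists of regular times. Let $L$ be a Lipschitz constant on this interval for
the logarithms of $\pi_r(x)$ and of the non-zero rates. Since $\Lambda$ is
monotone and homogeneous, $\Gamma_r\le e^{L|r-s|}\Gamma_s$. By \eqref{eq:G} and
Lemma~\ref{lem:action},
\begin{equation}\label{eq:compare}
G_s\le e^{L|r-s|}G_r\;,\qquad\cW_s^2\le e^{L|r-s|}\cW_r^2
\qquad\text{for }r,s\in[t-h_0,t]\;.
\end{equation}

\subsection{From the Bochner inequality to the gradient estimate}

\begin{proof}[Proof of (I)$\Rightarrow$(II)]
If (II) holds for the pairs $(s,r)$ and $(r,t)$, then it holds for $(s,t)$. It
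is therefore enough to treat two times in one interval $I=(e_0,e_1)$, and the
pairs $(r,e_1)$ and $(e_0,r)$ with $r\in I$.

\textbf{Step 1: Regular times.} Let $s<t$ be in $I$. By continuity we may assume
$\mu\in\cP_*(\cX)$. Put $\mu_r=\hat P_{t,r}\mu\in\cP_*(\cX)$ and
$\psi_r=P_{r,s}\psi$. The function $r\mapsto\Gamma_r(\mu_r,\psi_r)$ is Lipschitz
on $[s,t]$. By \eqref{eq:Gamma2} and (I), for a.e.~$r$,
\[
\frac{\mathrm d}{\mathrm dr}\Gamma_r(\mu_r,\psi_r)
=(\partial_r\Gamma_r)(\mu_r,\psi_r)-2\Gamma_{2,r}(\mu_r,\psi_r)\le0\;.
\]
Integration gives (II).

\textbf{Step 2: The ends.} For an end $e$, let $\Gamma^\circ_\tau$ be the part
of the sum defining $\Gamma_\tau$ that runs over pairs with $p(x)\ne p(y)$. Then
$\Gamma^\circ_\tau\le\Gamma_\tau$, with equality on functions of the form
$\psi\circ p$. Suppose that $\mu_\tau\to\mu^\uparrow$ and
$\psi_\tau\to\psi\circ p$ as $\tau\to e$, where $\mu=\rho\pi_e$. By
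Definition~\ref{def:triple}(3),
\begin{equation}\label{eq:outer}
\Gamma^\circ_\tau(\mu_\tau,\psi_\tau)\to
\frac12\sum_{z\ne z'}|\nabla\psi(z,z')|^2\Lambda\big(\rho(z),\rho(z')\big)
\sum_{p(x)=z,\;p(y)=z'}w^e(x,y)=\Gamma_e(\mu,\psi)\;.
\end{equation}

At the right end, let $\mu\in\cP(\cX_{e_1})$ and $\psi\in\R^\cX$. Step~1 gives
\[
\Gamma^\circ_t(\mu^\uparrow,P_{t,r}\psi)\le\Gamma_r(\hat P_{t,r}\mu^\uparrow,\psi)\;.
\]
As $t\uparrow e_1$, this becomes (II) for $(r,e_1)$, by \eqref{eq:right} and
\eqref{eq:outer}. At the left end, let $\mu\in\cP(\cX)$ and
$\psi\in\R^{\cX_{e_0}}$. Step~1 gives
\[
\Gamma_r\big(\mu,P_{r,s}(\psi\circ p)\big)
\le\Gamma^\circ_s(\hat P_{r,s}\mu,\psi\circ p)\;.
\]
As $s\downarrow e_0$, this becomes (II) for $(e_0,r)$, by \eqref{eq:left} and
\eqref{eq:outer}.
\end{proof}

\subsection{The transport estimate}

\begin{proof}[Proof of (II)$\Rightarrow$(III)]
Write $P=P_{t,s}$. For $\mu\in\cP(\cX_t)$, $v\in\R^{\cX_t}$ and
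$\psi\in\R^{\cX_s}$, (II) gives
\[
2\ip{\psi,\hat Pv}-\Gamma_s(\hat P\mu,\psi)
\le2\ip{P\psi,v}-\Gamma_t(\mu,P\psi)\le G_t(\mu,v)\;.
\]
Thus $G_s(\hat P\mu,\hat Pv)\le G_t(\mu,v)$. The linear map $\hat P$ does not
increase the action of curves, and Lemma~\ref{lem:action} gives (III).
\end{proof}

\subsection{Dynamic convexity of the entropy}

We push the middle of a $\cW_t$-geodesic back to time $t-h$ with the dual heat
flow, and reconnect it to the original endpoints along two short ramps. By (III)
the middle costs no more than before. The extra cost of the ramps is bounded by
difference quotients of the entropy.

\begin{proof}[Proof of (III)$\Rightarrow$(IV)]
Let $t$ be any regular time, let $(\mu^a)$ be any $\cW_t$-geodesic, and put
$\ell=\cW_t(\mu^0,\mu^1)$. By (III), each curve $a\mapsto\hat P_{t,r}\mu^a$ is
$\ell$-Lipschitz for $\cW_r$. Corollary~\ref{cor:speed} shows that $(\mu^a)$ is
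Lipschitz in $\R^\cX$ and that, wherever $\dot\mu^a$ exists,
\begin{equation}\label{eq:speed}
G_r(\hat P_{t,r}\mu^a,\hat P_{t,r}\dot\mu^a)\le\ell^2\qquad\text{for all }r\le t\;.
\end{equation}

Fix $0<\alpha<\beta<1$. Let $\eta:[0,1]\to[0,1]$ vanish at $0$ and $1$, equal
$1$ on $[\alpha,\beta]$, and be affine on $[0,\alpha]$ and on $[\beta,1]$. For
$0<h\le h_0$ define
\[
r=r(a)=t-h\eta(a)\;,\qquad\nu^a=\hat P_{t,r(a)}\mu^a\;.
\]
The curve $(\nu^a)$ joins $\mu^0$ to $\mu^1$ and is Lipschitz, uniformly in $h$.
For $0<a<1$ it is strictly positive, because $\hat P_{t,r}$ has positive
entries. So $\cH_t(\nu^a)$ is continuous on $[0,1]$ and locally Lipschitz on
$(0,1)$. With $g^a=\log(\nu^a/\pi_r)$, the chain rule and \eqref{eq:gf} give,
for a.e.~$a$,
\[
\hat P_{t,r}\dot\mu^a=\dot\nu^a-h\dot\eta\,\hat\Delta_r\nu^a
=\dot\nu^a+h\dot\eta\,K_r(\nu^a)g^a\;.
\]
Insert this into \eqref{eq:speed}, expand by \eqref{eq:square}, and drop the
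non-negative term $\Gamma_r(\nu^a,h\dot\eta g^a)$. This yields
\begin{equation}\label{eq:key}
G_r(\nu^a,\dot\nu^a)\le\ell^2-2h\dot\eta\,\ip{g^a,\dot\nu^a}
\le\ell^2-2h\dot\eta\,\frac{\mathrm d}{\mathrm da}\cH_t(\nu^a)+Ch^2\;.
\end{equation}
In the last step we used
$\frac{\mathrm d}{\mathrm da}\cH_t(\nu^a)=\ip{\log(\nu^a/\pi_t),\dot\nu^a}$ and
$|\log(\pi_t/\pi_r)|\le Lh$. The constant $C$ is independent of $a$ and $h$.

On $[\alpha,\beta]$ we have $r=t-h$ and $\dot\eta=0$, so
$G_{t-h}(\nu^a,\dot\nu^a)\le\ell^2$. On the two ramps, of total length
$\delta=\alpha+1-\beta$, we use $G_{t-h}\le e^{Lh}G_r$ and integrate
\eqref{eq:key}. The integration extends to $a=0$ and $a=1$ by monotone
convergence and continuity of $\cH_t$. By Lemma~\ref{lem:action},
\[
\cW_{t-h}(\mu^0,\mu^1)^2\le(1-\delta)\ell^2
+e^{Lh}\big(\delta\ell^2+2hS(\nu)+Ch^2\big)\;,
\]
where
\[
S(\nu)=\frac{\cH_t(\nu^1)-\cH_t(\nu^\beta)}{1-\beta}
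-\frac{\cH_t(\nu^\alpha)-\cH_t(\nu^0)}{\alpha}\;.
\]
Subtract $\ell^2$, divide by $2h$ and let $h\downarrow0$. Since
$\nu^a\to\mu^a$, we find
\begin{equation}\label{eq:secant}
-\tfrac12\partial_t^-\cW^2_{t-}(\mu^0,\mu^1)\le S(\mu)+\tfrac12L\delta\ell^2\;.
\end{equation}
The left side is finite by \eqref{eq:compare}. Varying $\beta$ and $\alpha$
separately, we see that the first quotient in $S(\mu)$ is bounded below and the
second is bounded above. Hence the left side of (IV) is well defined in
$(-\infty,\infty]$. Letting $\alpha\downarrow0$ and $\beta\uparrow1$ in
\eqref{eq:secant} proves (IV).
\end{proof}

\subsection{Back to the Bochner inequality}

We use a textbook fact \cite[Ch.~6]{Lee}. Given a unit covector $\xi$ at a point
$m$ of a smooth Riemannian manifold, there is a smooth function $u$ near $m$
with $|du|\equiv1$ and $du(m)=\xi$. One can take the signed distance from a
hypersurface through $m$ tangent to $\ker\xi$.

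\begin{proof}[Proof of (IV)$\Rightarrow$(I)]
Let $t$ be a regular time at which (IV) holds and the rates are differentiable.
Almost every $t$ qualifies. Fix $\mu\in\cP_*(\cX)$ and $\psi\in\R^\cX$. Both
sides of (I) are quadratic in $\nabla\psi$, so we may assume
$\sum_x\psi(x)=0$ and $\Gamma_t(\mu,\psi)=1$.

By irreducibility, $\Gamma_t(\nu,\cdot)$ is positive definite modulo constants
for $\nu\in\cP_*(\cX)$. It is thus the dual of a smooth Riemannian metric on
$\cP_*(\cX)$, and there is a smooth $u$ near $\mu$ with
\begin{equation}\label{eq:eikonal}
\Gamma_t(\nu,Du(\nu))=1\;,\qquad Du(\mu)=\psi\;.
\end{equation}
For small $a$, solve $\dot\mu^a=K_t(\mu^a)Du(\mu^a)$ with $\mu^0=\mu$. Then
$G_t(\mu^a,\dot\mu^a)=1$ and $\frac{\mathrm d}{\mathrm da}u(\mu^a)=1$, so
\begin{equation}\label{eq:unit}
\cW_t(\mu^a,\mu^b)\le|a-b|\;,\qquad u(\mu^a)-u(\mu)=a\;.
\end{equation}

\textbf{Step 1: The entropy along the curve.} Put $f(a)=\cH_t(\mu^a)$. By
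\eqref{eq:gf} we have $f'(a)=-\ip{Du(\mu^a),\hat\Delta_t\mu^a}$. Differentiating
\eqref{eq:eikonal} at $\mu$ in the direction $\hat\Delta_t\mu$ gives
\[
D_\mu\Gamma_t(\mu,\psi)[\hat\Delta_t\mu]
+2D^2u(\mu)[\hat\Delta_t\mu,K_t(\mu)\psi]=0\;.
\]
Consequently
\begin{equation}\label{eq:hess}
f''(0)=-D^2u(\mu)[K_t(\mu)\psi,\hat\Delta_t\mu]-\ip{\Delta_t\psi,K_t(\mu)\psi}
=\Gamma_{2,t}(\mu,\psi)\;.
\end{equation}

\textbf{Step 2: The distance along the curve.} Fix a real number
$\kappa<\partial_t\Gamma_t(\mu,\psi)$. The form $\Gamma$ is jointly smooth in
the strictly positive measure, the function and the non-zero rates. So,
uniformly for $\nu$ near $\mu$,
\[
\Gamma_{t-h}(\nu,Du(\nu))=1-h\,(\partial_t\Gamma_t)(\nu,Du(\nu))+o(h)\;,
\]
and the coefficient of $h$ is continuous in $\nu$. After decreasing $h_0$, we
have $e^{Lh_0}\le2$, and there is a neighbourhood $U$ of $\mu$ with
\[
0<\Gamma_{t-h}(\nu,Du(\nu))\le1-\kappa h\qquad\text{for }\nu\in U,\ 0\le h\le h_0\;.
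\]
By \eqref{eq:compare} and \eqref{eq:unit}, the $\cW_{t-h}$-ball of radius
$2\eps$ around $\mu$ contains $\mu^\eps$ and lies in the $\cW_t$-ball of radius
$3\eps$. For small $\eps>0$ the latter lies in $U$, by
Corollary~\ref{cor:speed}. Lemma~\ref{lem:mv} now gives
\begin{equation}\label{eq:lower}
\cW_{t-h}(\mu,\mu^\eps)^2\ge\frac{\eps^2}{1-\kappa h}\ge(1+\kappa h)\,\eps^2
\qquad\text{for }0\le h\le h_0\;.
\end{equation}

The case $h=0$, together with \eqref{eq:unit} and the triangle inequality, shows
that $(\mu^{\eps a})_{a\in[0,1]}$ is a $\cW_t$-geodesic of length $\eps$. The
case $h>0$ then shows that
$-\partial_t^-\cW^2_{t-}(\mu,\mu^\eps)\ge\kappa\eps^2$. So (IV) yields
\[
\eps\big(f'(\eps)-f'(0)\big)\ge\tfrac12\kappa\eps^2\;.
\]
Divide by $\eps^2$ and let $\eps\downarrow0$. By \eqref{eq:hess},
$\Gamma_{2,t}(\mu,\psi)\ge\kappa/2$. Letting
$\kappa\uparrow\partial_t\Gamma_t(\mu,\psi)$ proves (I) and completes the proof
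of Theorem~\ref{thm:main}.
\end{proof}

\section{An example}\label{sec:ex}

The conditions \eqref{eq:growth} are a real restriction, already on two points.

\begin{example}
Let $\cX=\{x,y\}$, let $\pi$ be uniform, and let $Q_t(x,y)=Q_t(y,x)=q_t$. Then
\[
\Gamma_t(\mu,\psi)=q_t\,\Lambda\big(\mu(x),\mu(y)\big)|\nabla\psi(x,y)|^2\;,
\qquad\nabla\Delta_t\psi=-2q_t\nabla\psi\;.
\]
The function $\Gamma_t(\cdot,\psi)$ is concave on $\cP(\cX)$ and maximal at
$\pi$, and $\hat\Delta_t\mu=2q_t(\pi-\mu)$. Hence
$\Gamma_{2,t}\ge2q_t\Gamma_t$, with equality at $\mu=\pi$. So (I) says exactly
that $\dot q_t\le4q_t^2$ a.e.

Take $q_t=1/(4(1-t))$ for $0\le t<1$, which is the shrinking two-point flow of
\cite[Sec.~5]{EK}. Let the space be a single point at $t=1$, and continue on two
points with $q_t=(t-1)^{-2}$ for $1<t\le2$. This family satisfies
Definition~\ref{def:triple} and (I). However,
\[
q_t\exp\Big(-2\int_0^tq_r\dd r\Big)=\frac1{4\sqrt{1-t}}\quad(t<1)\;,\qquad
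(t-1)^2q_t=1\quad(t>1)\;,
\]
so both conditions in \eqref{eq:growth} fail. Theorem~\ref{thm:main} applies
nonetheless.
\end{example}

\begin{thebibliography}{99}

\bibitem{BE} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In
\emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123,
177--206. Springer, 1985.

\bibitem{BM} A.~Baradat and L.~Monsaingeon. Small noise limit and convexity for
generalized incompressible flows, Schr\"odinger problems, and optimal transport.
arXiv:1810.12036.

\bibitem{DS} S.~Daneri and G.~Savar\'e. Eulerian calculus for the displacement
convexity in the Wasserstein distance. \emph{SIAM J. Math. Anal.},
40:1104--1122, 2008.

\bibitem{EK} M.~Erbar and E.~Kopfer. Super Ricci flows for weighted graphs.
arXiv:1805.06703, May 2018.

\bibitem{EM} M.~Erbar and J.~Maas. Ricci curvature of finite Markov chains via
convexity of the entropy. \emph{Arch. Ration. Mech. Anal.}, 206:997--1038, 2012.

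\bibitem{EMR} M.~Erbar, J.~Maas, and D.~R.~M. Renger. From large deviations to
Wasserstein gradient flows in multiple dimensions. \emph{Electron. Commun.
Probab.}, 20, 2015.

\bibitem{EMW} M.~Erbar, J.~Maas, and M.~Wirth. On the geometry of geodesics in
discrete optimal transport. arXiv:1805.06040.

\bibitem{GLM} W.~Gangbo, W.~Li, and C.~Mou. Geodesic of minimal length in the
set of probability measures on graphs. arXiv:1712.09266.

\bibitem{HT} J.~M. Hendrickx and J.~N. Tsitsiklis. Convergence of
type-symmetric and cut-balanced consensus seeking systems (extended version).
arXiv:1102.2361.

\bibitem{KS} E.~Kopfer and K.-T. Sturm. Heat flows on time-dependent metric
measure spaces and super-Ricci flows. arXiv:1611.02570.

\bibitem{Lee} J.~M. Lee. \emph{Introduction to Riemannian Manifolds}. Second
edition, Springer, 2018.

\bibitem{Ma} J.~Maas. Gradient flows of the entropy for finite Markov chains.
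\emph{J. Funct. Anal.}, 261:2250--2292, 2011.

\bibitem{MT} R.~McCann and P.~Topping. Ricci flow, entropy and optimal
transportation. \emph{Amer. J. Math.}, 132:711--730, 2010.

\bibitem{Mi1} A.~Mielke. A gradient structure for reaction-diffusion systems and
for energy-drift-diffusion systems. \emph{Nonlinearity}, 24:1329--1346, 2011.

\bibitem{Mi2} A.~Mielke. Geodesic convexity of the relative entropy in
reversible Markov chains. \emph{Calc. Var. Partial Differential Equations},
48:1--31, 2013.

\bibitem{MS} A.~Mielke and A.~Stephan. Coarse-graining via EDP-convergence for
linear fast-slow reaction systems. arXiv:1911.06234.

\bibitem{MTV} L.~Monsaingeon, L.~Tamanini, and D.~Vorotnikov. The dynamical
Schr\"odinger problem in abstract metric spaces. arXiv:2012.12005.

\bibitem{OW} F.~Otto and M.~Westdickenberg. Eulerian calculus for the
contraction in the Wasserstein distance. \emph{SIAM J. Math. Anal.},
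37:1227--1255, 2005.

\bibitem{St} K.-T. Sturm. Super-Ricci flows for metric measure spaces.
arXiv:1603.02193.

\end{thebibliography}

\end{document}
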